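\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Infinitely many solutions to a fractional nonlinear Schr\"odinger equation:\\ a proof with a single spike}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\ge2$, $0<s<1$, $1<p<\frac{N+2s}{N-2s}$, and let $V$ be a positive radial potential with $V=V_0+a|x|^{-m}+o(|x|^{-m})$ at infinity, where $V_0,a>0$. Wang and Zhao proved that
\[
(-\Delta)^su+V(|x|)u=u^p,\qquad u>0,\qquad u\in H^{2s}(\R^N)
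\]
has infinitely many non-radial solutions with unbounded energy, provided that $m<N+2s$ and $m$ exceeds an explicit threshold. We give a short proof, valid for all $0<m<N+2s$. Folding the resolvent onto one sector turns the problem with $k$ spikes into a small perturbation of the problem with one spike, in a Banach space that does not depend on $k$.
\end{abstract}

\section{Introduction and main results}

Standing waves $\psi=e^{i\lambda t}u(x)$ of the fractional Schr\"odinger equation
$i\psi_t=(-\Delta)^s\psi+(V-\lambda)\psi-|\psi|^{p-1}\psi$
with a positive profile correspond to solutions of
\begin{equation}\label{p}
(-\Delta)^su+Vu=u^p,\qquad u>0,\qquad u\in H^{2s}(\R^N).
\end{equation}
Here $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, and we always take $N\ge2$, $0<s<1$ and $1<p<\frac{N+2s}{N-2s}$. The energy of a solution is
\[
J(u)=\frac12\int_{\R^N}\bigl(u(-\Delta)^su+Vu^2\bigr)-\frac1{p+1}\int_{\R^N}u^{p+1}.
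\]

For $s=1$, the construction of spike solutions by a finite-dimensional reduction goes back to Floer--Weinstein \cite{FW}; see Ambrosetti--Badiale--Cingolani \cite{ABC} for its variational form. Wei--Yan \cite{WY} had the idea of using the number of spikes as the large parameter. For radial $V$ they found solutions with spikes at the vertices of a large regular polygon. Variational approaches are due to Devillanova--Solimini \cite{DS} and Molle--Passaseo \cite{MP}, and reductions for non-radial potentials are carried out in \cite{DWY,HLWW}.

For $0<s<1$, such constructions rest on the non-degeneracy theorem of Frank--Lenzmann--Silvestre \cite{FLS}, which D\'avila--del Pino--Wei \cite{DDW} applied to the semiclassical problem. The polygonal solutions of \eqref{p} were obtained by Wang--Zhao \cite{WZ} through a reduction in weighted $L^\infty$ spaces. Long--Peng--Yang \cite{LPY} used a reduction in $H^s$ for the companion equation with a coefficient in front of $u^p$, when $\frac{N+2s}{N+2s+1}<m<N+2s$, and noted that it also applies to \eqref{p}. Ao--Wei--Yang \cite{AWY} treated non-radial potentials in the plane.

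Our purpose is to give a simpler proof of the theorem of Wang and Zhao, under the following hypothesis.

\medskip\noindent
\textbf{Assumption $\mathcal V$.} The potential $V$ is radial and bounded, $\inf V>0$, and
\begin{equation}\label{V}
V(x)=V_0+\frac a{|x|^m}+o\Bigl(\frac1{|x|^m}\Bigr)\quad\text{as }|x|\to\infty,
\qquad V_0>0,\quad a>0,\quad 0<m<N+2s.
\end{equation}
Every continuous positive radial function satisfying \eqref{V} is admissible. After the substitution $u(x)=V_0^{1/(p-1)}\tilde u(V_0^{1/(2s)}x)$ we may take $V_0=1$, and we do so from now on.

\begin{theorem}\label{t1}
Under Assumption $\mathcal V$, problem \eqref{p} has a sequence of non-radial solutions whose energies tend to infinity.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{WZ} without the additional condition
\[
m>(N+2s)\Bigl[1-(p-1)N-2ps+\max\Bigl\{s,\,p-\frac N2\Bigr\}\Bigr]
\]
imposed there. It therefore also gives the radial case of \cite[Conjecture 1.1]{WZ}.
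\end{remark}

To describe the solutions, put $\gamma=N+2s$ and let $w$ be the radial ground state of
\begin{equation}\label{p1}
(-\Delta)^sw+w=w^p\qquad\text{in }\R^N.
\end{equation}
For a large integer $k$ and a constant $C_0>1$ to be chosen at the end, let
\[
r\in I_k=\Bigl[C_0^{-1}k^{\frac\gamma{\gamma-m}},\ C_0k^{\frac\gamma{\gamma-m}}\Bigr],\qquad
q_j=\Bigl(r\cos\frac{2(j-1)\pi}k,\ r\sin\frac{2(j-1)\pi}k,\ 0,\dots,0\Bigr),
\]
and write $W_j=w(\cdot-q_j)$ and $W=\sum_{j=1}^kW_j$. We call a function \emph{invariant} if it is unchanged by the rotation through $2\pi/k$ in the $(x_1,x_2)$-plane. Let $H_s$ be the space of invariant functions in $H^{2s}(\R^N)$ that are even in each of $x_2,\dots,x_N$. Theorem \ref{t1} follows from the next statement, which contains \cite[Theorem 1.2]{WZ}.

\begin{theorem}\label{t2}
Under Assumption $\mathcal V$ there are $C_0$ and $k_0$ with the following property. For every $k\ge k_0$ there is $r\in I_k$ such that \eqref{p} has a non-radial solution $u_k=W+\varphi$ with $\varphi\in H_s$. As $k\to\infty$,
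\[
\|\varphi\|_{L^\infty}+k^{-1/2}\|\varphi\|_{L^2}=o(r^{-m/2}),\qquad
\frac{J(u_k)}k\to A_1:=\Bigl(\frac12-\frac1{p+1}\Bigr)\int_{\R^N}w^{p+1}.
\]
\end{theorem}

The proofs in \cite{WZ,LPY} linearize at the sum $W$. They invert the resulting operator uniformly in $k$ by a blow-up argument, and they expand $W^p$ and $W^{p+1}$ by means of weighted interaction estimates. We linearize at the single spike $W_1$ instead, and the sum $W$ is never raised to a power. There are three ingredients.
\begin{enumerate}
\item An invariant function is determined by its restriction $v$ to the sector around $q_1$. In terms of $v$, the problem reads $v=S(v_+^p)$, where the \emph{linear} operator $S$ carries both the potential and the other $k-1$ spikes. One identity, \eqref{id} below, compares $S$ with $((-\Delta)^s+1)^{-1}$. It yields the error estimate, the linear theory and the energy expansion.
\item Because $w$ decays like a power, the tails of the other spikes are $O(r^{-m})$ on the whole sector. Their integral over the sector tends to zero, so their squared $L^2$ norm is $o(r^{-m})$. This is all the precision required, and no weights are needed.
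\item A rank-one penalty takes the place of the orthogonality conditions. The derivative of the reduced energy is then given by an exact formula, and the $r$-derivative of the correction does not have to be estimated.
\end{enumerate}

\begin{remark}
The polygon and the final maximization in $r$ come from \cite{WY}. The interval $I_k$ and the leading terms of the reduced energy are those of \cite{WZ,LPY}. Folding is the classical method of images; nonlocal kernels are periodized in a similar way in \cite{DDGW}. Removing a kernel by a finite-rank term is E.~Schmidt's device, see \cite{VT}. A different reformulation of multi-spike problems, for a fixed number of spikes, was given by Magnus \cite{M}. Apart from textbook analysis, we use only the facts from \cite{FLS} stated in Lemma \ref{known}, on which the earlier proofs also rely.
\end{remark}

Section \ref{s2} introduces the operator $S$. Section \ref{s3} sets up the penalized equation and proves the comparison identity. The linearized operator is inverted in Section \ref{s4}, and Theorem \ref{t2} is proved in Section \ref{s5}, using one integral that is evaluated in Section \ref{s6}.

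\medskip\noindent
\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, $\ip fg=\int_{\R^N}fg$ and $v_+=\max\{v,0\}$. Constants $C$ do not depend on $k$ or $r$. The symbols $O$ and $o$ refer to $k\to\infty$ with $C_0$ fixed, and are uniform in $r\in I_k$. We set $\e=k^{-m\gamma/(\gamma-m)}$. If $r=tk^{\gamma/(\gamma-m)}$ with $C_0^{-1}\le t\le C_0$, then
\begin{equation}\label{scale}
r^{-m}=\e\,t^{-m},\qquad (k/r)^\gamma=\e\,t^{-\gamma}.
\end{equation}
In particular $r/k\to\infty$, and $r^{-\gamma}=o(\e)$.

\section{Preliminaries}\label{s2}

We begin with the results that we quote.

\begin{lemma}[{\cite[Proposition 3.1, Theorem 3 and Appendix C]{FLS}}]\label{known}
\begin{enumerate}
\item[(i)] The ground state $w$ of \eqref{p1} exists, is radially decreasing, and belongs to $H^{2s+1}\cap C^\infty$. There are constants $c_1,c_2>0$ such that
$c_1(1+|x|)^{-\gamma}\le w(x)\le c_2(1+|x|)^{-\gamma}$.
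\item[(ii)] The kernel of $L=(-\Delta)^s+1-pw^{p-1}$ in $H^{2s}$ is spanned by $\partial_1w,\dots,\partial_Nw$.
\item[(iii)] For $\lambda>0$, the operator $T_\lambda=((-\Delta)^s+\lambda)^{-1}$ is convolution with a positive radial function of integral $1/\lambda$.
\end{enumerate}
\end{lemma}

The resolvent $T_V=((-\Delta)^s+V)^{-1}:L^2\to H^{2s}$ is symmetric and commutes with rotations and reflections. With $M=\sup V$, it is given by
\begin{equation}\label{neumann}
T_V=\sum_{n\ge0}\bigl(T_M(M-V)\bigr)^nT_M .
\end{equation}
By (iii), $T_M(M-V)$ has norm at most $1-\inf V/M<1$ both on $L^2$ and on $L^\infty$, so $T_V$ is bounded on both spaces. If $f\in L^2\cap L^\infty$ is non-negative and not zero, then $T_Vf$ is continuous and positive. Indeed, every term of the series is continuous and non-negative, and the first is positive.

All our work takes place in the Banach space
\[
X=\{f\in L^2(\R^N)\cap L^\infty(\R^N):\ f\text{ is even in each of }x_2,\dots,x_N\},\qquad \|f\|=\|f\|_2+\|f\|_\infty .
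\]
Let $\Omega_j$ be the set of points that are closer to $q_j$ than to the other vertices. Thus
\[
\Omega_1=\{(\rho\cos\theta,\rho\sin\theta,x''):\ \rho>0,\ |\theta|<\pi/k,\ x''\in\R^{N-2}\},
\]
and we denote its indicator function by $\chi$. For $f\in X$, let $f^\sharp\in X$ be the invariant function that agrees with $f$ on $\Omega_1$. The \emph{folded resolvent} is
\[
Sf=\chi\,T_Vf^\sharp .
\]
It depends on $k$ but not on $r$, and $Sf=S(\chi f)$.

\begin{lemma}\label{fold}
The operator $S:X\to X$ is bounded uniformly in $k$, and $\ip{Sf}g=\ip f{Sg}$. If $v\in X\setminus\{0\}$ satisfies $v=S(v_+^p)$, then $v^\sharp$ belongs to $H_s$ and is a continuous solution of \eqref{p}.
\end{lemma}

\begin{proof}
Clearly $\|Sf\|_\infty\le C\|f\|_\infty$. Since $T_Vf^\sharp$ is invariant,
\[
\|Sf\|_2^2=\frac1k\|T_Vf^\sharp\|_2^2\le\frac Ck\|f^\sharp\|_2^2\le C\|f\|_2^2,
\qquad
\ip{Sf}g=\frac1k\ip{T_Vf^\sharp}{g^\sharp},
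\]
and the last expression is symmetric in $f$ and $g$. If $v=S(v_+^p)\ne0$, then $u=v^\sharp$ satisfies $u=T_V(u_+^p)\ne0$. Hence $u$ lies in $H^{2s}$ and is continuous and positive.
\end{proof}

\section{Ansatz}\label{s3}

We look for a solution of $v=S(v_+^p)$ close to $W_1$. Fix $Z\in C_c^\infty(\R^N)$, odd in $x_1$ and even in the other variables, with $\ip Z{\partial_1w}=1$. Put $Z_r=Z(\cdot-q_1)$, and for $v\in X$ define
\[
P_r(v)=\frac1{p+1}\int_{\R^N}v_+^{p+1}-\frac12\ip v{Z_r}^2,\qquad
g_r(v)=v_+^p-\ip v{Z_r}Z_r .
\]
Since $t\mapsto t_+^p$ is of class $C^1$ and $X\subset L^\infty$, the maps $P_r(v)\in\R$ and $g_r(v)\in X$ are $C^1$ in $(r,v)$, and $P_r'(v)\phi=\ip{g_r(v)}\phi$. We shall solve the penalized equation
\begin{equation}\label{pen}
v=Sg_r(v)
\end{equation}
for every $r\in I_k$, and then choose $r$ so that $\ip v{Z_r}=0$.

By parity $\ip{W_1}{Z_r}=0$, so $g_r(W_1)=W_1^p$. Moreover $W_1=T_1W_1^p$ by \eqref{p1}. The error of $W_1$ in \eqref{pen} is therefore
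\[
E=SW_1^p-W_1=(S-T_1)W_1^p .
\]
We control it by means of the functions
\[
\tau=\sum_{j=2}^kW_j,\qquad \eta=\chi\tau+(1-\chi)W_1+|V-1|W_1 .
\]

\begin{lemma}\label{tail}
In $\Omega_1$ we have $\tau\le C(k/r)^\gamma$, where $C$ depends only on $N,s,p$. Moreover $\|\eta\|=o(\sqrt\e)$.
\end{lemma}

\begin{proof}
For $x\in\Omega_1$ and $1\le j\le k-1$, the inequality $|x-q_1|\le|x-q_{j+1}|$ gives
\[
|x-q_{j+1}|\ge\frac12|q_1-q_{j+1}|=r\sin\frac{j\pi}k\ge\frac{2r}k\min\{j,k-j\}.
\]
The first claim follows from Lemma \ref{known}(i), because $\sum_j j^{-\gamma}<\infty$.

For $2\le j\le k$, the rotation that takes $\Omega_j$ to $\Omega_1$ takes $W_1$ to $W_{k+2-j}$. Hence
\[
\|(1-\chi)W_1\|_\infty\le\|\chi\tau\|_\infty=O(\e),\qquad
\|\chi\tau\|_1=\|(1-\chi)W_1\|_1=o(1).
\]
The last step holds because $w\in L^1$ and $\Omega_1$ contains the ball of radius $2r/k$ about $q_1$. Next, by \eqref{V},
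\[
|V-1|W_1\le Cr^{-m}W_1+C\,\mathbf 1_{\{|x|\le r/2\}}W_1 .
\]
The right side is at most $C(r^{-m}+r^{-\gamma})=O(\e)$, and its integral tends to zero. Altogether $\|\eta\|_\infty=O(\e)$ and $\|\eta\|_1=o(1)$, so $\|\eta\|_2^2\le\|\eta\|_\infty\|\eta\|_1=o(\e)$.
\end{proof}

Let $\Sigma f$ denote the sum of the $k$ copies of $f$ rotated through the angles $2\pi j/k$, so that $\Sigma W_1=W$.

\begin{lemma}\label{key}
Let $f\in X$ satisfy $|f|\le W_1^p$, and put $h=T_1f$. Then
\begin{equation}\label{id}
(S-T_1)f=(\chi\Sigma h-h)-Se,\qquad\text{where}\quad e=\chi\bigl(\Sigma f-f+(V-1)\Sigma h\bigr).
\end{equation}
Moreover $\|e\|+\|(S-T_1)f\|\le C\|\eta\|$. In particular, $\|E\|=o(\sqrt\e)$.
\end{lemma}

\begin{proof}
Summing the rotated copies of the equation for $h$ gives
\[
((-\Delta)^s+V)\Sigma h=\Sigma f+(V-1)\Sigma h .
\]
The right side is invariant and equals $f+e$ on $\Omega_1$. Hence $\chi\Sigma h=S(f+e)$, which is \eqref{id}.

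Since $T_1$ has a positive kernel, $|h|\le T_1W_1^p=W_1$. Therefore
\[
|\chi\Sigma h-h|\le\chi\tau+(1-\chi)W_1\le\eta,\qquad
|e|\le\chi\Bigl(\sum_{j\ge2}W_j^p+|V-1|(W_1+\tau)\Bigr)\le C\eta ,
\]
because $w$ and $V$ are bounded. Lemmas \ref{fold} and \ref{tail} complete the proof.
\end{proof}

\section{Linearized theory}\label{s4}

The linearization of \eqref{pen} at $W_1$ is $\Id-SK_r$, where
\[
K_r\phi=g_r'(W_1)\phi=pW_1^{p-1}\phi-\ip\phi{Z_r}Z_r .
\]
We first replace $S$ by $T_1$, which removes $k$ and $V$ from the problem.

\begin{lemma}\label{model}
The operator $\Id-T_1K_r$ is invertible on $X$, and the norm of its inverse does not depend on $r$.
\end{lemma}

\begin{proof}
Translations in $x_1$ are isometries of $X$ that commute with $T_1$, so we may take $r=0$. Approximate the kernel of $T_1$ in $L^1$, and $w^{p-1}$ in $L^\infty$, by radial functions in $C_c^\infty$. This exhibits $T_1K_0$ as a norm limit of integral operators with kernels in $C_c^\infty(\R^{2N})$, and these are compact on $X$ by the Arzel\`a--Ascoli theorem. By the Fredholm alternative, it suffices to prove injectivity.

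If $\phi=T_1K_0\phi$, then $\phi\in H^{2s}$ and $L\phi=-\ip\phi ZZ$. Pairing with $\partial_1w\in\ker L$ gives $\ip\phi Z=0$, so $L\phi=0$. By Lemma \ref{known}(ii) and evenness, $\phi=c\,\partial_1w$, and $c=\ip\phi Z=0$.
\end{proof}

\begin{proposition}\label{lin}
For large $k$ and all $r\in I_k$, the operator $\Id-SK_r$ is invertible on $X$, and its inverse has norm at most $C$.
\end{proposition}

\begin{proof}
Let $\|\phi\|\le1$, and let $R$ be so large that $Z$ is supported in $\{|x|<R\}$. Split $K_r\phi=f_1+f_2$ into its parts inside and outside the ball $\{|x-q_1|<R\}$. On this ball $W_1\ge w(R)>0$, so $|f_1|\le C_RW_1^p$. Outside it $W_1\le w(R)$, so $\|f_2\|\le p\,w(R)^{p-1}$. Applying Lemma \ref{key} to $f_1/C_R$ and Lemma \ref{fold} to $f_2$, we obtain
\[
\|(S-T_1)K_r\phi\|\le C\,C_R\|\eta\|+C\,w(R)^{p-1},
\]
with $C$ independent of $R$. Letting first $k\to\infty$ and then $R\to\infty$ shows that $SK_r-T_1K_r\to0$ in operator norm. The claim follows from Lemma \ref{model} and the Neumann series.
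\end{proof}

\section{The variational reduction and the proof of Theorem \ref{t2}}\label{s5}

\begin{proposition}\label{nonlin}
For large $k$ there is a $C^1$ map $I_k\ni r\mapsto v_r\in X$ such that $v_r$ solves \eqref{pen} and $\|v_r-W_1\|=o(\sqrt\e)$.
\end{proposition}

\begin{proof}
For $v=W_1+\phi$, equation \eqref{pen} is equivalent to
\[
\phi=\mathcal A(\phi):=(\Id-SK_r)^{-1}\Bigl(E+S\bigl[(W_1+\phi)_+^p-W_1^p-pW_1^{p-1}\phi\bigr]\Bigr).
\]
By Proposition \ref{lin} and Lemma \ref{key},
\[
\|\mathcal A(0)\|=o(\sqrt\e),\qquad \|\mathcal A'(\phi)\|\le C\|(W_1+\phi)_+^{p-1}-W_1^{p-1}\|_\infty .
\]
The function $t_+^{p-1}$ is uniformly continuous on bounded sets. Hence there is $\delta>0$, independent of $k$ and $r$, such that $\|\mathcal A'(\phi)\|\le\frac12$ whenever $\|\phi\|\le\delta$. For large $k$, the map $\mathcal A$ is thus a contraction of this ball into itself. Its unique fixed point $\phi_r$ there satisfies $\|\phi_r\|\le2\|\mathcal A(0)\|<\delta$, and we put $v_r=W_1+\phi_r$.

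The map $(r,v)\mapsto v-Sg_r(v)$ is $C^1$. Its derivative in $v$ at $(r,v_r)$ is the invertible operator $(\Id-SK_r)(\Id-\mathcal A'(\phi_r))$, so the implicit function theorem gives a $C^1$ branch of solutions through $(r,v_r)$. Since $W_1\in X$ depends continuously on $r$, uniqueness in the ball shows that this branch coincides locally with $r\mapsto v_r$.
\end{proof}

Put $f_r=g_r(v_r)$, so that $v_r=Sf_r$. The penalized energy per sector is the $C^1$ function
\[
F(r)=\frac12\ip{f_r}{Sf_r}-P_r(v_r).
\]

\begin{lemma}\label{crit}
If $k$ is large and $F'(r)=0$, then $v_r=S\bigl((v_r)_+^p\bigr)$.
\end{lemma}

\begin{proof}
Since $S$ is symmetric and independent of $r$, the derivative of $\frac12\ip{f_r}{Sf_r}$ is $\ip{f_r}{\partial_rv_r}$. This cancels the term $P_r'(v_r)\partial_rv_r$, and what remains is
\[
F'(r)=\ip{v_r}{Z_r}\,\ip{v_r}{\partial_rZ_r}.
\]
The second factor equals $-\ip w{\partial_1Z}+o(1)=1+o(1)$. So $F'(r)=0$ forces $\ip{v_r}{Z_r}=0$.
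\end{proof}

\begin{proposition}\label{exp}
We have $F(r)=A_1-\frac12\ip{W_1^p}E+o(\e)$.
\end{proposition}

\begin{proof}
Since $\|f_r-W_1^p\|\le C\|v_r-W_1\|=o(\sqrt\e)$, we have $\ip{f_r-W_1^p}{S(f_r-W_1^p)}=o(\e)$. Expanding this, with $Sf_r=v_r$ and $SW_1^p=W_1+E$, gives
\[
\frac12\ip{f_r}{Sf_r}=\ip{W_1^p}{v_r}-\frac12\ip{W_1^p}{W_1+E}+o(\e).
\]
Taylor's formula for the $C^2$ function $t_+^{p+1}$ gives
\[
P_r(v_r)=\frac1{p+1}\int_{\R^N}w^{p+1}+\ip{W_1^p}{v_r-W_1}+O(\|v_r-W_1\|^2).
\]
Subtracting the second formula from the first proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $r=tk^{\gamma/(\gamma-m)}$. By Proposition \ref{exp}, Proposition \ref{app} below and \eqref{scale},
\[
\frac{F(r)-A_1}\e=B_1t^{-m}-B_2(k,r)\,t^{-\gamma}+o(1),\qquad b_1\le B_2(k,r)\le b_2,
\]
where $B_1,b_1,b_2>0$ do not depend on $C_0$. Since $m<\gamma$, we can fix $t_0$ with $\kappa:=B_1t_0^{-m}-b_2t_0^{-\gamma}>0$. The function $B_1t^{-m}-b_1t^{-\gamma}$ tends to $-\infty$ as $t\to0$ and to $0$ as $t\to\infty$. Choose $C_0>\max\{t_0,1/t_0\}$ so that this function is less than $\kappa$ at $t=C_0$ and at $t=1/C_0$. For large $k$, the value of $F$ at $t=t_0$ then exceeds its values at both ends of $I_k$, so $F$ has an interior maximum point $r$.

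By Lemmas \ref{crit} and \ref{fold}, $u_k=v_r^\sharp\in H_s$ is a continuous solution of \eqref{p}. The function $\varphi=u_k-W$ lies in $H_s$ and equals $v_r-W_1-\tau$ on $\Omega_1$. Hence
\[
\|\varphi\|_\infty+k^{-1/2}\|\varphi\|_2\le\|v_r-W_1\|+\|\eta\|=o(r^{-m/2}).
\]
Multiplying \eqref{p} by $u_k$ and integrating, we find
\[
J(u_k)=\Bigl(\frac12-\frac1{p+1}\Bigr)\,k\int_{\R^N}v_r^{p+1}=k\bigl(A_1+o(1)\bigr).
\]
Finally, $u_k=W_1+o(1)$ uniformly on $\overline{\Omega_1}$. Thus $u_k(q_1)\to w(0)>0$, whereas $u_k\to0$ at the points of $\partial\Omega_1$ with $|x|=r$. So $u_k$ is not radial for large $k$.
\end{proof}

\section{Appendix: Energy expansion}\label{s6}

It remains to evaluate the integral in Proposition \ref{exp}. This uses only Sections \ref{s2} and \ref{s3}.

\begin{proposition}\label{app}
Let $B_1=\frac a2\int_{\R^N}w^2$. There are $b_1,b_2>0$, depending only on $N,s,p$, such that for large $k$
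\[
-\frac12\ip{W_1^p}E=\frac{B_1}{r^m}-B_2(k,r)\Bigl(\frac kr\Bigr)^\gamma+o(\e),\qquad b_1\le B_2(k,r)\le b_2 .
\]
\end{proposition}

\begin{proof}
For $f=W_1^p$ we have $h=W_1$, and \eqref{id} becomes
\[
E=\chi\tau-(1-\chi)W_1-Se,\qquad e=\chi\Bigl(\sum_{j\ge2}W_j^p+(V-1)(W_1+\tau)\Bigr).
\]
By the symmetry of $S$ and Lemma \ref{key}, $\ip{W_1^p}{Se}=\ip{W_1+E}e=\ip{W_1}e+o(\e)$. By Lemma \ref{tail},
\[
\int_{\R^N\setminus\Omega_1}W_1^{p+1}+\int_{\Omega_1}|V-1|W_1\tau\le C\|\eta\|_2^2=o(\e),\qquad
\int_{\Omega_1}W_1\sum_{j\ge2}W_j^p\le\|w\|_1\|\chi\tau\|_\infty^p=o(\e).
\]
Only two terms are left:
\begin{equation}\label{two}
\ip{W_1^p}E=\int_{\Omega_1}W_1^p\tau-\int_{\Omega_1}(V-1)W_1^2+o(\e).
\end{equation}

Define $B_2(k,r)$ by writing the first integral as $2B_2(k,r)(k/r)^\gamma$. The upper bound on $B_2$ follows from Lemma \ref{tail}, since $w^p\in L^1$. For the lower bound, take $k$ so large that $r/k\ge1$. The unit ball about $q_1$ then lies in $\Omega_1$, and on it $|x-q_2|\le1+2\pi r/k$. By Lemma \ref{known}(i), $\tau\ge W_2\ge c_1(2+2\pi)^{-\gamma}(k/r)^\gamma$ on this ball, and integrating over it gives the lower bound.

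In the second integral of \eqref{two}, the region $|x|\le r/2$ contributes $O(r^{-\gamma})=o(\e)$, because $W_1\le Cr^{-\gamma}$ there and $w\in L^1$. In the remaining region put $x=q_1+y$. By \eqref{V}, $r^m(V(q_1+y)-1)$ is bounded there and tends to $a$ locally uniformly in $y$, and the region eventually contains any fixed ball $\{|y|\le R\}$. Dominated convergence gives
\[
r^m\int_{\Omega_1}(V-1)W_1^2\to a\int_{\R^N}w^2=2B_1 .\qedhere
\]
\end{proof}

\end{document}
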